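# Fractal shadows of the Bonnor black dihole at every dipole strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical ray tracing has indicated that the shadow of the Bonnor black dihole is a disk when the dipole parameter $b$ is below $b_c\simeq0.404m$. Above that value it appeared to acquire fractal eyebrows, joined by a middle black zone. We prove that there is no such critical value and no such zone. For every $b>0$ and every observer off the axis, the shadow has infinitely many connected components. In a band of impact parameters its edge is a Cantor set of curves with the Wada property. The edge has Hausdorff dimension greater than $1$, and greater than $7/6$ for $0<b\le m/\sqrt2$. The proof converts the motion of non-planar photons into a smooth Finsler geodesic flow. Under mild regularity conditions it also shows that every stationary axisymmetric spacetime with two or more black holes on the axis has a shadow edge of dimension greater than $1$.

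## I. Introduction

An observer near a black hole sees darkness in those directions whose light rays, followed into the past, approach a horizon. For a Kerr black hole the geodesic equations separate and the edge of this shadow is an explicit curve. With two black holes the edge appears to be fractal, but most of the evidence is numerical.

The best studied example is the Majumdar–Papapetrou (MP) binary. Contopoulos [1] found chaos for its planar rays, which have zero angular momentum about the axis. Yurtsever [2] described these rays as geodesics of a negatively curved surface with three ends. Cornish and Gibbons [3] coded them by their crossings of the axis and measured a fractal dimension.

Planar rays fill only one line of the observer's sky. The two-dimensional MP shadow and its eyebrows were studied in [4,5]. Shipley and Dolan [5] constructed the planar Cantor set by symbolic dynamics and found Cantor-like slices numerically at nonzero angular momentum. Daza, Shipley, Dolan and Sanjuán [6] verified at finite resolution that parts of the edge have the Wada property, meaning that each point borders all three possible outcomes. Shadows of the double Schwarzschild and double Kerr solutions have also been computed [7,8]. We know of no proof of the Wada property, or of a dimension greater than one, for the two-dimensional shadow of any of these binaries.

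Bonnor's solution [9] describes two extremal black holes of opposite magnetic charge [10]. Wang, Chen and Jing [11] computed its shadow; see also [12]. They reported a disk for $b<b_c\simeq0.404m$ and fractal eyebrows for $b>b_c$. They also reported a middle black zone that joins the eyebrows to the main shadows and distinguishes the dihole from the MP binary.

Here we treat this shadow analytically and show that it is disconnected and fractal for all $b>0$. Coding and minimizing geodesics on a universal cover are classical methods of Hadamard [13] and Morse [14]. They have since been applied to Finsler surfaces [15] and to planar $N$-centre problems [16]. The new step is an unfolding of the centrifugal barrier, which makes these methods available for non-planar rays. It requires neither negative curvature nor a large separation.

Section II sets out the geometry and the photon equations. Section III states the results on the shadow and discusses the apparent threshold. Section IV analyses the phase space, proves the theorems and returns to the MP comparison. Section V is a summary.

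## II. Bonnor spacetime and its null geodesics

For $m,b>0$, Bonnor's metric is

$$ds^2=-\frac{P^2}{Y^2}dt^2+\frac{P^2Y^2}{Q^3}\Big(\frac{dr^2}{Z}+d\theta^2\Big)+\frac{Y^2Z\sin^2\theta}{P^2}d\phi^2, \tag{1}$$

where, with $k=\sqrt{m^2+b^2}$,

$$Z=r^2-2mr-b^2,\quad P=Z+b^2\sin^2\theta,\quad Q=Z+k^2\sin^2\theta,\quad Y=r^2-b^2\cos^2\theta .$$

The radial coordinate satisfies $r\ge r_h=m+k$.

Introduce Weyl coordinates $\rho=\sqrt Z\sin\theta$ and $z=(r-m)\cos\theta$. The Euclidean distances to the points $(0,\pm k)$ are $R_\pm=r-m\mp k\cos\theta$, and $Q=R_+R_-$. The metric takes the form

$$ds^2=N^2\Big\{-dt^2+\Omega^2\Big[d\rho^2+dz^2+\frac{\rho^2}{G^2}(d\phi-\omega\,dt)^2\Big]\Big\}, \tag{2}$$

with

$$N=P/Y,\qquad \Omega=Y^2/Q^2,\qquad G=P^2/Q^2,\qquad \omega=0. \tag{3}$$

The locus $r=r_h$, $0<\theta<\pi$, is the segment $|z|<k$ of the axis. Since $N>0$ there, it is not a horizon. It is a conical strut with $G=b^4/k^4$, whereas $G=1$ on the rest of the axis. The horizons are the two points $R_\pm=0$, as Emparan showed [10].

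In any metric of the form (2), a photon with impact parameter $\eta=L_z/E$ obeys, after a change of parameter, Hamilton's equations for

$$H_\eta=\frac12\Big[p_\rho^2+p_z^2+\frac{\eta^2G^2}{\rho^2}-\Omega^2(1-\eta\omega)^2\Big]=0. \tag{4}$$

This system is reversible, so it also governs rays traced backwards.

Equation (4) shows that **no ray with $\eta\ne0$ reaches the strut**. Rays with $\eta=0$ are geodesics of

$$g_0=\Omega^2(d\rho^2+dz^2).$$

We continue them straight across the axis by allowing $\rho<0$. Lemma 2 will show that this is the continuous limit of the $(\rho,z)$ motion as $\eta\to0$. Any other convention at the strut affects only the line $\eta=0$ of the sky.

### Regularity conditions

Consider any metric (2) whose horizons are $n\ge2$ disjoint points or closed segments of the axis. Let $\Pi$ be the full $(\rho,z)$ plane with the horizons removed. It has $n+1$ ends, namely the horizons and infinity, and its axis consists of $n+1$ pieces. We use two conditions.

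**(A)** The functions $\Omega>0$, $G>0$ and $\omega$ are smooth in $(\rho^2,z)$ on $\Pi$. On the $i$-th piece of the axis, $G$ equals a constant $G_i$.

**(B)** Near each end there is a smooth function $\psi(\rho^2,z)$ without critical points, which tends to $+\infty$ at the end and whose level sets are simple closed curves around it. For all sufficiently small $|\eta|$, every ray there has $\ddot\psi>0$ whenever $\dot\psi=0$.

Condition (A) allows struts of constant cone angle. Condition (B) makes each end a one-way exit. Indeed, once $\dot\psi>0$ it stays positive. Then $\psi\to\infty$, since otherwise the limit set of the ray would contain an orbit with constant $\psi$.

The dihole satisfies (A), because $P,Q,Y$ are polynomials in $R_\pm$ and are positive on $\Pi$. To check (B), take polar coordinates $(R,\vartheta)$ about a point of the axis. For $\omega=0$, Eq. (4) gives

$$\frac{d^2}{d\tau^2}\frac{R^2}{2}=\Omega^2\,(1+R\,\partial_R\ln\Omega)-\frac{\eta^2}{2\rho^2}\,R\,\partial_RG^2. \tag{5}$$

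Take $R=R_+$. Then $R^2\Omega$ is positive and smooth in $(R,\cos\vartheta)$ up to $R=0$. The function $G=(1-m^2\sin^2\theta/Q)^2$ is also smooth there, because

$$4k^2\sin^2\theta=(2k+R_+-R_-)(2k-R_++R_-)$$

vanishes at $R=0$. Since $G$ is constant along each piece of the axis, $\partial_RG^2=O(\sin^2\vartheta)$. The right side of (5) is therefore

$$-\Omega^2(1+O(R))+O(\eta^2/R),$$

which is negative for small $R$. So $\psi=1/R_\pm$ works at the horizons.

At infinity, $\Omega$ and $G$ are smooth in $(1/R,\cos\vartheta)$, the right side of (5) tends to $1$, and $\psi=R$ works. These estimates are uniform for $\eta$ in any bounded set and for $b$ in any interval $[0,b_1]$.

The same argument applies to collinear MP solutions, which have $G=1$ and $\Omega=(1+\sum M_i/R_i)^2$. With $\Omega$ replaced by $\Omega(1-\eta\omega)$, it applies to any asymptotically flat end with the usual expansion in $1/R$.

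Condition (B) also holds at any regular non-extremal horizon, rotating or not. Here regular means that $N$, $\omega$ and the spatial metric are smooth up to $N=0$, after a constant rescaling of $\phi$ near each pole, and that $\nabla N\ne0$ there. In an affine parameter, the $(\rho,z)$ motion is that of a zero-energy particle on the spatial slice with potential $-(1-\eta\omega)^2/2N^2$. Its squared speed is $O(N^{-2})$, so

$$\ddot N=-(1-\eta\omega)^2\,|\nabla N|^2N^{-3}+O(N^{-2})<0$$

for small $N$ and $\eta$. Thus $\psi=1/N$ works.

### Curvature of the meridian plane

**Lemma 1.** *For the dihole, and also for $b=0$, the metric $g_0$ is complete on $\Pi$ and has Gaussian curvature*

$$K=-\frac{4mr\,(r^2+3b^2\cos^2\theta)\,Q^3}{Y^6}<0. \tag{6}$$

*If $b\le m/\sqrt2$, then $|K|\le\kappa_*^2$ with $\kappa_*=16/(81\sqrt3\,m)$.*

*Proof.* Completeness holds because $\Omega\asymp R_\pm^{-2}$ at the horizons and $\Omega\to1$ at infinity.

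Put $\beta_\pm=(k\pm b)/2k$. Then $Y=Y_+Y_-$, where

$$Y_\pm=r\mp b\cos\theta=m+\beta_+R_\pm+\beta_-R_\mp .$$

Let $\Delta=\partial_\rho^2+\partial_z^2$. For positive functions $f_i$ with harmonic logarithms,

$$\Delta\ln\sum_if_i=\frac{\sum_{i<j}f_if_j\,|\nabla\ln(f_i/f_j)|^2}{(\sum_if_i)^2}. \tag{7}$$

The functions $\ln R_\pm$ are harmonic, with $|\nabla\ln R_\pm|=1/R_\pm$ and $|\nabla\ln(R_+/R_-)|=2k/Q$. Also $4k^2\beta_+\beta_-=m^2$. Hence $\Delta\ln Q=0$ and $\Delta\ln Y_\pm=mY_\mp/(QY_\pm^2)$. It follows that

$$K=-\Omega^{-2}\Delta\ln\Omega=-2mQ^3(Y_+^3+Y_-^3)/Y^6,$$

which is (6).

Now suppose $b\le m/\sqrt2$, so that $3b^2\le k^2$. We have $Y-Q=2mr-m^2\sin^2\theta>0$. At fixed $r$, therefore,

$$\frac{\partial\ln|K|}{\partial\cos^2\theta}=\frac{3b^2}{r^2+3b^2\cos^2\theta}+\frac{6b^2}{Y}-\frac{3k^2}{Q}\le\frac{9b^2}{Y}-\frac{3k^2}{Q}<0 .$$

So $|K|$ is at most its equatorial value $4m(r-m)^6/r^9$. This has its maximum $\kappa_*^2$ at $r=3m$. ∎

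## III. Shadow cast by the Bonnor black dihole

Place an observer at a point $o=(\rho_o,z_o)$ with $\rho_o>0$. Label directions on the sky by $\eta$ and by the angle $\alpha$ of the initial velocity in the $(\rho,z)$ plane. These are smooth coordinates near the circle $\eta=0$. We call a circle of constant $\eta$ a *slice*. On a distant screen the slices are vertical lines.

A ray traced from $o$ either tends to one end or stays in a compact set. In the second case it is *trapped*. The directions leading to a given end form its *basin*. The basin of infinity is *bright*. The basins of the horizons are *dark*, and their union is the shadow $\mathcal S$. A *Wada point* is a point on the boundary of all $n+1$ basins. In particular it lies on the edge $\partial\mathcal S$.

**Theorem 1.** *For the Bonnor dihole with any $b>0$, and any observer off the axis, the following hold.*

*(i) The shadow is open and has infinitely many connected components. For an equatorial observer, no direction in the equatorial plane is dark, and a neighbourhood of the centre of the image is bright.*

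*(ii) There are $\eta_0>0$ and a Cantor set $\Sigma$ such that the edge in the band $|\eta|\le\eta_0$ is a disjoint union of graphs $\alpha=\alpha_w(\eta)$, $w\in\Sigma$. The map $(w,\eta)\mapsto(\alpha_w(\eta),\eta)$ is a homeomorphism onto this part of the edge, and each of its points is a Wada point.*

*(iii) $\dim_H\partial\mathcal S>1$. If $b\le m/\sqrt2$, then $\dim_H\partial\mathcal S>7/6$.*

*For fixed $m$ and a fixed observer, $\eta_0$ and the bright neighbourhood in (i) can be kept fixed as $b\to0$.*

The range $b\le m/\sqrt2$ contains the whole range in which a disk was reported in [11]. Much of Theorem 1 follows from a result that uses no field equations.

**Theorem 2.** *Let a spacetime (2) with $n\ge2$ black holes satisfy (A) and (B). For every observer off the axis there are $\eta_0,\delta>0$ such that every slice with $|\eta|\le\eta_0$ contains infinitely many separate dark intervals and a set of Wada points of Hausdorff dimension at least $\delta$. Consequently*

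$$\dim_H\partial\mathcal S\ \ge\ \dim_H\{\text{Wada points}\}\ \ge\ 1+\delta .$$

*If $g_0$ is also complete and negatively curved, then conclusion (ii) of Theorem 1 holds.*

By Sec. II, this covers the collinear MP and multi-Schwarzschild solutions with arbitrary masses and separations. It also covers non-extremal double Kerr solutions whose exterior is regular apart from a conical strut.

Before the proofs, we indicate how an apparent threshold can arise. By (4), an equatorial ray turns where $Z=\eta^2(1-2m/r)^4$. Since $1-2m/r_h=b^2/r_h^2$, for small $b$ the innermost turning point lies at

$$r-r_h\simeq\frac{\eta^2b^8}{2k\,r_h^8}. \tag{8}$$

The outer equatorial light ring is the largest root of $r(r-2m)(r-5m)+4mb^2=0$. At $b=0.404m$ it has $r\simeq4.96m$ and $|\eta|\simeq10.7m$. By (8), every equatorial ray that passes inside this ring turns within about $1.1\times10^{-4}m$ of $r_h$.

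A code that declares capture at $r-r_h=\varepsilon\simeq10^{-4}m$ would thus blacken the whole equatorial diameter for $b\lesssim0.4m$. For larger $b$ it would blacken a middle zone $|\eta|\lesssim\sqrt{2k\varepsilon}\,(r_h/b)^4$, which narrows over the range of $b$ plotted in [11]. Both effects match the reported ones. The stopping rule is not given in [11], so this explanation is only a suggestion, and the proofs do not use it.

## IV. Phase space structure and formation of the fractal shadow

Fix a compact domain $D\subset\Pi$ with $o$ in its interior, bounded by one level curve of $\psi$ well inside each end. A Finsler metric will be specified by a smooth strictly convex curve in each momentum plane. Its geodesics are the orbits of any Hamiltonian that has these curves as a regular level set.

We use two standard facts about Finsler surfaces [17].

- The variation field of a pencil of unit-speed geodesics from a point is normal, and its amplitude obeys $J''+KJ=0$ with $J(0)=0$. The flag curvature $K$ depends continuously on the metric in the smooth topology.
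- If the metric is complete and $K\le0$, the exponential map at a point of the universal cover is a $C^1$ diffeomorphism (the Cartan–Hadamard theorem).

Below, $c$ and $C$ denote positive constants that are independent of small $\eta$.

### A. Unfolding the centrifugal barrier

The term $\eta^2G^2/\rho^2$ in (4) is not a small perturbation, because the rays of interest bounce off it repeatedly. The next lemma replaces each bounce by a smooth passage through the axis. We now write $(u,z)$ for the coordinates on $\Pi$, and keep $\rho$ for the physical radius.

**Lemma 2.** *Assume (A) and (B). For small $|\eta|$ there is a smooth reversible Finsler metric $F_\eta$ on $\Pi$ with the following properties.*

*(a) It depends smoothly on $\eta$ and is invariant under $u\to-u$. It equals $g_0$ when $\eta=0$, and also outside a fixed compact set. Its geodesics satisfy (B) in a collar of $\partial D$.*

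*(b) While it is in $D$, the geodesic from $o$ with angle $\alpha$ has the same coordinate $z$ as the ray $(\alpha,\eta)$, up to parametrization. It leaves $D$ into a given end exactly when the ray tends to that end.*

*(c) While they are in $D$, geodesics from $o$ cross the axis at angles bounded away from zero.*

*Proof.* Fix a unit of length. Let $v$ be the momentum conjugate to $u$, and put $H_0=\frac12(v^2+p_z^2-\Omega^2)$. Choose $\epsilon<\rho_o/3$ so small that the strip $|u|\le3\epsilon$ meets a neighbourhood of $D$ in $n+1$ separate parts, one along each piece of the axis.

*Step 1: removing the axial states.* States with $u=v=0$ move along the axis and leave $D$ in bounded time. They therefore have a neighbourhood $U$ with the following property: every zero-energy orbit through $\overline U$ above $D$, followed backwards, leaves $D$ before it leaves the strip $|u|<\epsilon$. This property persists for Hamiltonians close to $H_0$.

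An orbit that starts at $o$ thus cannot enter $U$ while it remains in $D$. We need to represent the photon motion only near the compact set

$$\mathcal C=\{H_0=0,\ (u,z)\in D\}\setminus U .$$

On this set $s=u^2+v^2$ is bounded away from zero.

*Step 2: a canonical map near the axis.* Near the $i$-th piece put $L=\eta G_i$ and $q=\sqrt{1-4L^2/s^2}$. Define $\Theta:(u,v)\mapsto(\rho,p_\rho)$ by

$$\rho^2=\tfrac12\big[s+q(u^2-v^2)\big],\qquad \rho\,p_\rho=q\,uv, \tag{9}$$

and leave $(z,p_z)$ unchanged. For $L\ne0$ we have $\rho>0$. The identity $s^2-q^2(u^2-v^2)^2-4q^2u^2v^2=4L^2$ gives

$$B:=p_\rho^2+\frac{L^2}{\rho^2}=\tfrac12\big[s-q(u^2-v^2)\big]. \tag{10}$$

Hence $\rho^2+B=s$, and

$$\zeta:=\rho^2-B+2i\rho p_\rho=q\,(u+iv)^2 .$$

In the $(\rho,p_\rho)$ plane, the Hamiltonian $\frac12(\rho^2+B)$ generates $\dot\zeta=-2i\zeta$. In the $(u,v)$ plane, $s/2$ generates the same rotation of $(u+iv)^2$. So $\Theta$ matches these two Hamiltonians and their non-vanishing vector fields. In two dimensions this implies $d\rho\wedge dp_\rho=du\wedge dv$.

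In the new variables,

$$H_\eta\circ\Theta=\frac12\Big[B+p_z^2+\eta^2\,\frac{G^2-G_i^2}{\rho^2}-\Omega^2(1-\eta\omega)^2\Big]. \tag{11}$$

By (A), the quotient $(G^2-G_i^2)/\rho^2$ is smooth in $(\rho^2,z)$. By (9) and (10), the function (11) is then smooth in all variables near $\mathcal C$, including at $u=0$ and at $\eta=0$. At $\eta=0$ it equals $H_0$.

*Step 3: gluing.* For $\epsilon\le u\le3\epsilon$ and bounded $v$, the map $\Theta$ tends smoothly to the identity as $\eta\to0$. It therefore has a generating function $up_\rho+S(u,p_\rho)$, with $S$ small and odd in $p_\rho$. Multiply $S$ by a cutoff in $u$ that equals $1$ near $\epsilon$ and $0$ near $3\epsilon$. This extends $\Theta$ canonically so that it is the identity for $u\ge3\epsilon$.

For negative $u$ set $\Theta(-u,-v)=\Theta(u,v)$, in agreement with (9). Then $H_\eta\circ\Theta$ is smooth near all of $\mathcal C$. It is invariant under $(u,v)\to(-u,-v)$ and under $(v,p_z)\to(-v,-p_z)$.

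*Step 4: the metric.* Take a cutoff $\chi$ with the same two symmetries, equal to $1$ near $\mathcal C$ and supported in a slightly larger neighbourhood. Put

$$\hat H_\eta=H_0+\chi\,(H_\eta\circ\Theta-H_0).$$

This is a compactly supported perturbation of $H_0$ that tends smoothly to zero with $\eta$. For small $\eta$, its zero set in each momentum plane is a strictly convex, centrally symmetric curve. These curves define $F_\eta$. Property (a) follows, since (B) is an open condition on a compact collar.

By Step 1, geodesics from $o$ avoid $U$ while they are in $D$. This gives (c). It also keeps them in the region $\chi=1$, so $\Theta$ maps them onto the true rays.

If such a geodesic stays in $D$, the ray is trapped. If it leaves $D$, it does so with $\dot\psi\ge c$, because a nearly tangent geodesic could have been in $D$ only for a short time. The quantities $(\rho^2,\rho p_\rho)$ differ from $(u^2,uv)$ by $O(\eta^2)$. The true ray is therefore in the same end with $\dot\psi>0$, and it tends to that end. This proves (b). ∎

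Since exits from $D$ are transversal, the basins are open in $(\alpha,\eta)$, including along $\eta=0$.

### B. Minimal rays and Wada points

The axis cuts $D$ into two disks. The boundary of each consists of $n+1$ axis segments alternating with $n+1$ arcs, one for each end. In the universal cover $\tilde D$, we call the lifts of these disks *tiles* and the lifts of the axis segments *walls*. Each wall separates $\tilde D$, and the tiles form a tree. Fix a lift of $o$ in a tile $T_0$.

As in [3], label the pieces of the axis $0,\dots,n$. Let $\Sigma$ be the set of infinite words $w=w_1w_2\cdots$ in these letters with $w_{j+1}\ne w_j$. It is a Cantor set because $n\ge2$. A word determines a sequence of walls $W_1,W_2,\dots$, and of tiles $T_1,T_2,\dots$ behind them.

Any two points of $\tilde D$ are joined by a shortest $F_\eta$-path. This path is a geodesic: by (a), $\psi$ has no local maximum along geodesics in the collar, so short geodesics with endpoints in $\tilde D$ stay in $\tilde D$. For the same reason the path meets $\partial\tilde D$ at most at its endpoints.

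A shortest path from $o$ meets each wall at most once. Otherwise, reflecting the arc between two meetings in that wall would give a shortest path with a corner, by (c). Hence a shortest path from $o$ to the interior of $T_j$, or to one of its open boundary arcs, crosses exactly $W_1,\dots,W_j$, in that order. Tiles have bounded diameter and distinct walls are a positive distance apart. So the length $t_i$ at the $i$-th crossing satisfies

$$c\,(i-1)\le t_i\le C\,i. \tag{12}$$

A *minimal ray* is a geodesic from $o$ that stays in $\tilde D$ forever and is shortest between any two of its points. It is trapped, and it has a word in $\Sigma$. Two distinct minimal rays meet only at $o$, since a second meeting would again produce a shortest path with a corner.

**Lemma 3.** *Every $w\in\Sigma$ is the word of a minimal ray. For all but countably many $w$ this ray is unique. When it is unique, its initial angle $\alpha_w$ is a limit of points of every basin on the same slice.*

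*Proof.* Fix $w$ and an end $e$. Join $o$ by a shortest path $\gamma_j$ to an interior point of the boundary arc of $T_j$ that belongs to $e$. By (b), the initial angle of $\gamma_j$ lies in the basin of $e$.

By (12), any limit of a subsequence of the $\gamma_j$ is a minimal ray that meets every $W_i$. It therefore has the word $w$. If this ray is unique, the initial angles converge to $\alpha_w$ for each choice of $e$.

Now suppose that two minimal rays $\gamma\ne\gamma'$ have the word $w$. Together with a segment of $W_j$, they bound a compact disk

$$\Delta_j\subset T_0\cup\dots\cup T_{j-1}.$$

The part of $T_0$ outside $\Delta_1$ is connected to $\partial\tilde D$, so it lies outside every $\Delta_j$. All the $\Delta_j$ therefore occupy the same open sector $I_w$ of directions at $o$.

A minimal ray that starts in $I_w$ must leave each $\Delta_j$. It cannot meet $\gamma$ or $\gamma'$, so it leaves through $W_j$ and has the word $w$. Thus, for $w'\ne w$, neither endpoint of $I_{w'}$ lies in $\overline{I_w}$, and conversely. The sectors are pairwise disjoint, so there are at most countably many. ∎

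### C. Hausdorff dimension

Choose one point on each axis segment of $D$. Join each pair of these points by a path in $D\cap\{u\ge0\}$, and let $\bar\ell$ be the mean $F_\eta$-length of these paths. Choose $\kappa>0$ with $|K|\le\kappa^2$ for $F_\eta$ on a neighbourhood of $D$.

**Lemma 4.** *The Wada points on the slice $\eta$ have Hausdorff dimension at least $\ln n/(\kappa\bar\ell)$.*

*Proof.* Let $\mu$ be the probability measure on $\Sigma$ for which the first letter is uniform and each later letter is uniform among the $n$ allowed ones. It is stationary and ergodic, and countable sets are null.

On the words with a unique minimal ray, the map $w\mapsto\alpha_w$ is continuous, by the limiting argument of Lemma 3. It carries $\mu$ to a probability measure $\nu$ on the Wada points of the slice.

The chosen paths and their mirror images can be concatenated to reach $W_j$ through $W_1,\dots,W_{j-1}$. Write $\ell(a,a')$ for the length of the path between pieces $a$ and $a'$. Minimality gives

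$$t_j\le C+\sum_{i<j}\ell(w_i,w_{i+1}).$$

By the ergodic theorem,

$$\limsup_{j\to\infty}t_j/j\le\bar\ell\qquad\text{for }\mu\text{-almost every }w. \tag{13}$$

By (c), there are small constants $\tau,d>0$ such that at length $t_j+\tau$ the minimal ray lies behind $W_j$, at distance greater than $d$ from the axis. We also take $d$ so small that the curvature bound holds within distance $d$ of $D$.

Where that bound holds, the Jacobi equation gives

$$(\kappa^2J^2+J'^2)'=2(\kappa^2-K)JJ'\le2\kappa\,(\kappa^2J^2+J'^2),$$

and so $|J(t)|\le Ce^{\kappa t}$. Integrate this over the initial angle, and use continuity in $t$ to remain in the region where the bound holds. It follows that every geodesic with

$$|\alpha-\alpha_w|\le c\,e^{-\kappa t_j}$$

stays within $d$ of the minimal ray up to length $t_j+\tau$. If such a geodesic is itself a minimal ray, it crosses $W_j$, and its word begins with $w_1\cdots w_j$. Therefore

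$$\nu\big\{\alpha:|\alpha-\alpha_w|\le c\,e^{-\kappa t_j}\big\}\le n^{1-j}.$$

Together with (13), this gives

$$\liminf_{\varepsilon\to0}\frac{\ln\nu([\alpha-\varepsilon,\alpha+\varepsilon])}{\ln\varepsilon}\ge\frac{\ln n}{\kappa\bar\ell}$$

for $\nu$-almost every $\alpha$. By the mass distribution principle [18, Ch. 4], every set of full $\nu$-measure has at least this dimension. ∎

### D. Proofs of the theorems

*Proof of Theorem 2.* The numbers $\kappa$ and $\bar\ell$ can be bounded uniformly for small $\eta$. Lemma 4 then gives a common $\delta>0$ for all slices in a band.

By Lemma 3, the dark set on each slice has infinitely many boundary points. It therefore consists of infinitely many intervals.

Marstrand's slicing inequality [18, Ch. 7] states that a plane set has dimension at least $1+\delta$ if its slices over an interval all have dimension at least $\delta$. This gives the bound on $\dim_H\partial\mathcal S$.

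Now suppose that $g_0$ is complete and negatively curved. By (a), so is $F_\eta$ for small $\eta$. Since $\Pi$ deformation retracts onto $D$, the cover $\tilde D$ lies inside the universal cover of $\Pi$. By the Cartan–Hadamard theorem, all geodesics from $o$ are minimizing there and no two meet again. In particular, every trapped geodesic is a minimal ray.

We claim that no word has two rays. If $w$ did, every geodesic starting in $I_w$ would remain in $\Delta_j$ until it reached $W_j$, and hence for a length at least $c(j-1)$. Since $K<0$, we have $|J(t)|\ge ct$. These disjoint geodesics would then sweep out an area at least $c\,|I_w|\,(j-1)^2$. But $\Delta_j$ lies in $j$ tiles and has area at most $Cj$. This is a contradiction for large $j$.

Thus $(\alpha,\eta)\mapsto(w,\eta)$ is a bijection from the trapped directions in the band onto $\Sigma\times[-\eta_0,\eta_0]$. It is continuous because wall crossings are transversal. Its domain is compact because the basins are open. So it is a homeomorphism.

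Openness of the basins also shows that every edge point is trapped. Lemma 3 shows that every trapped direction is a Wada point. This proves (ii). ∎

*Proof of Theorem 1.* Part (ii) and the inequality $\dim_H\partial\mathcal S>1$ follow from Lemma 1 and Theorem 2.

*Part (i).* The impact parameter is bounded on the observer's sky, and for the dihole (B) holds on any bounded range of $\eta$. The basins are therefore open on the whole sky. Away from $\eta=0$ this follows from (4), and near $\eta=0$ from Lemma 2.

The set $z=p_z=0$ is invariant and contains no dark ray, since the horizons lie at $z=\pm k$. So along a dark ray every zero of $z$ is simple. After a finite time the ray enters a one-way neighbourhood of a horizon, where $z\neq0$. The number of its equatorial crossings is thus finite, and it is locally constant on $\mathcal S$. Near $\eta=0$ this uses Lemma 2(b).

This number is unbounded. Take the word that alternates between the upper and lower pieces of the axis, and let $e$ be a horizon. The dark ray $\gamma_j$ in the proof of Lemma 3 then crosses the equator at least $j-1$ times. Hence $\mathcal S$ has infinitely many components.

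For an equatorial observer, the central ray is the line $z=0$ of $\Pi$, which runs out to infinity. It is bright, and so is a neighbourhood of it.

*The bound $7/6$.* Let $b\le m/\sqrt2$. In Lemma 4 choose the axis points $z=0$ and $z=\pm2k$. Join them by the two semicircles $R_\pm=k$ and the half-ellipse $R_++R_-=4k$, and take $D$ large enough to contain these paths.

On these paths $x=(R_++R_-)/2k\le2$, and $Y\le r^2=(m+kx)^2$. For $x\le2$, the function $k\mapsto(m+kx)^4/k^3$ decreases on $m\le k\le3m/2$. Let hats denote Euclidean lengths in units of $k$. The $g_0$ line element on the paths is then at most

$$m\,(1+x)^4\,\hat R_+^{-2}\hat R_-^{-2}\,d\hat s .$$

On the semicircle $\hat R_+=1$, put $X=\hat R_-=\sqrt{5+4\cos\vartheta}$. The mean values of $X^2$ and $X^{-2}$ are $5$ and $1/3$. By the Cauchy–Schwarz inequality, those of $X$ and $X^{-1}$ are at most $\sqrt5$ and $1/\sqrt3$. Each semicircle therefore has length

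$$\ell_1\le\frac m{16}\int_0^\pi\frac{(3+X)^4}{X^2}\,d\vartheta\le\frac{\pi m}{16}\big(86+12\sqrt5+36\sqrt3\big)<10.95\,\pi m .$$

On the half-ellipse, convexity of the integrand in $\cos^2\theta$ gives

$$\ell_2\le81m\int_0^\pi\frac{d\theta}{(4-\cos^2\theta)^{3/2}}\le\frac{81\pi m}{2}\Big(\frac18+\frac1{3\sqrt3}\Big)<12.9\,\pi m .$$

So at $\eta=0$ we have $\bar\ell=(2\ell_1+\ell_2)/3<11.6\,\pi m$. With Lemma 1,

$$\kappa_*\bar\ell<4.157<6\ln2=4.1588\ldots$$

The strict inequality persists for $F_\eta$ when $\eta$ is small. We may therefore take $\delta>1/6$, which gives $\dim_H\partial\mathcal S>7/6$.

*Uniformity as $b\to0$.* Rescale $\rho$ and $z$ by $k$, so that the horizons do not move with $b$. Then $\Omega$ and $G$ are smooth in $b$ up to $b=0$, and (B) holds uniformly. At $b=0$ the constant $G_i$ on the strut vanishes, but formulas (9)–(11) remain smooth. So $F_\eta$ is jointly smooth in $(b,\eta)$ up to $b=0$. By Lemma 1 its curvature is still negative at $b=\eta=0$. All the choices above can thus be made uniformly, and the transversal exit of the central ray gives a fixed bright neighbourhood. ∎

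### E. Comparison with the Majumdar–Papapetrou binary

For the MP binary, $\Omega=(1+M_1/R_1+M_2/R_2)^2$. The metric $g_0$ is complete, and Eq. (7) gives $K<0$, as observed in [2]. Theorem 2 therefore proves the Cantor structure and the Wada property in a band of the sky, for all masses and separations. This establishes, in that band, the numerical findings of [5,6].

For equal masses, the proof of Theorem 1(i) also applies unchanged. The dihole and the equal-mass MP binary thus both have infinitely many shadow components, and their edges in the central band are coded by the same set $\Sigma$. The strut enters the construction only through the constant $L=\eta G_i$ in (9), and it produces no black zone.

## V. Summary

The shadow of the Bonnor black dihole is never a disk. For every $b>0$ it has infinitely many components, and its edge contains a Cantor set of curves made of Wada points. This structure persists as $b\to0$, and the edge has Hausdorff dimension greater than $7/6$ throughout $0<b\le m/\sqrt2$. The critical value and the middle black zone reported in [11] do not occur in the exact solution, because the strut turns back every ray with nonzero angular momentum.

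More generally, a shadow edge of dimension greater than one follows from the presence of two horizons on the axis, under conditions (A) and (B) alone. Unequal masses, charges, spins and conical struts are all allowed.

We have not estimated the band width $\eta_0$, and our dimension bounds are lower bounds only. Some restriction on $\eta$ appears necessary for the Wada property, since the computations of [5,6] show smooth parts of the MP edge at large impact parameter when the holes are far apart.

## References

[1] G. Contopoulos, Proc. R. Soc. Lond. A **431**, 183 (1990).

[2] U. Yurtsever, Phys. Rev. D **52**, 3176 (1995), arXiv:gr-qc/9412031.

[3] N. J. Cornish and G. W. Gibbons, Class. Quantum Grav. **14**, 1865 (1997), arXiv:gr-qc/9612060.

[4] A. Yumoto, D. Nitta, T. Chiba and N. Sugiyama, *Shadows of multi-black holes: analytic exploration*, arXiv:1208.0635.

[5] J. O. Shipley and S. R. Dolan, Class. Quantum Grav. **33**, 175001 (2016), arXiv:1603.04469.

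[6] Á. Daza, J. O. Shipley, S. R. Dolan and M. A. F. Sanjuán, *Wada structures in a binary black hole system*, arXiv:1807.10741.

[7] P. V. P. Cunha, C. A. R. Herdeiro and M. J. Rodriguez, arXiv:1802.02675; Phys. Rev. D **98**, 044053 (2018).

[8] E. de Leon, J. Frauendiener and C. Klein, *On visible effects in the double Schwarzschild solution*, arXiv:2512.12032.

[9] W. B. Bonnor, Z. Phys. **190**, 444 (1966).

[10] R. Emparan, Phys. Rev. D **61**, 104009 (2000), arXiv:hep-th/9906160.

[11] M. Wang, S. Chen and J. Jing, *Shadows of Bonnor black dihole by chaotic lensing*, arXiv:1710.07172.

[12] *Chaotic shadows of black holes: a short review*, arXiv:2205.05855; *Image of Bonnor black dihole with a thin accretion disk and its polarization information*, arXiv:2205.13696.

[13] J. Hadamard, J. Math. Pures Appl. **4**, 27 (1898).

[14] M. Morse, Trans. Amer. Math. Soc. **26**, 25 (1924).

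[15] J. P. Schröder, *Minimal rays on surfaces of genus greater than one*, arXiv:1404.0573 and arXiv:1409.1813.

[16] S. Baranzini and G. M. Canneori, *Chaotic phenomena for generalised N-centre problems*, arXiv:2307.09098.

[17] D. Bao, S.-S. Chern and Z. Shen, *An Introduction to Riemann–Finsler Geometry* (Springer, 2000).

[18] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed. (Wiley, 2003).
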